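\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathscr O}}
\def\cA{{\mathscr A}}
\def\cC{{\mathscr C}}
\def\cL{{\mathscr L}}
\def\cS{{\mathscr S}}
\def\bk{{\mathsf b}}
\def\ua{{\underline a}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\dR{{\mathrm{dR}}}
\def\et{{\mathrm{\acute et}}}
\def\syn{{\mathrm{syn}}}
\def\reg{{\mathrm{reg}}}
\def\AM{{\mathrm{AM}}}
\def\Spec{\operatorname{Spec}}
\def\dlog{d\log}
\def\lra{\longrightarrow}
\def\ot{\otimes}
\def\cl#1{\langle#1\rangle}

\begin{document}
\title{Integral syntomic regulators via basic hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
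We compute the syntomic and \'etale regulators, with $\Z_p$-coefficients, of $K_2$-symbols on hypergeometric fibrations in terms of Heine's series ${}_2\phi_1$. The formula holds for every prime not dividing the degree and over arbitrarily ramified $p$-adic fields. At $q=1$ it gives the regulator studied by Asakura and Miyatani.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{AM}, Asakura and Miyatani study the fibration and the symbol
\begin{equation}\label{AM}
y^N=x(1-x)^{N-1}(1-\lambda x),\qquad
\xi_\AM=\left\{\frac{y-\zeta_1(1-x)}{y-\zeta_2(1-x)},\frac{(1-\lambda)x^2}{(1-x)^2}\right\},
\end{equation}
where $\zeta_1,\zeta_2\in\mu_N$. Their main theorem \cite[Theorem 3.1]{AM} expresses the syntomic regulator of $\xi_\AM$ by overconvergent functions built from ${}_2F_1$. It assumes that $p$ is odd, that $p\equiv1$ mod $N$, and that the fiber is smooth over $W(\overline{\mathbb F}_p)$. The fibration is a quotient of the curve
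\[
X:\ (1-x_1^N)(1-x_2^N)=t,\qquad t=1-\lambda,
\]
on which $\xi_\AM$ becomes a sum of Ross symbols. Asakura computed the pairing of their regulators with the unit root vectors of ordinary fibers \cite{A1,A2}. Further formulas are due to Asakura and Hagihara \cite[\S6]{AH} and, for the Hesse cubics, to Nemoto \cite{Ne}. These are formulas in de Rham cohomology, for smooth fibers over an unramified base.

The regulator is however an integral class. For a fiber $X_\alpha$ over a $p$-adic field $L$, it lies in
\[
H^1\bigl(L,H^1_\et(X_{\alpha,\overline L},\Z_p(2))\bigr).
\]
This group can have torsion when $p$ is small or $L$ is ramified, and filtered $F$-isocrystals see it only after tensoring with $\Q$.

\medskip

In this paper we compute the integral class, for all Ross symbols and all primes $p\nmid N$, including $p=2$. The syntomic class of a symbol defines an extension of $(\vp,\Gamma)$-modules, formed with the $q$-de Rham cohomology of $X$. We write this extension down in terms of Heine's series ${}_2\phi_1(q^{a_1},q^{a_2};q;q,t)$ and its logarithmic companion. Substituting Teichm\"uller elements of $A_{\inf}$ for $q$ and $t$ gives the Galois cohomology class for every $L$ and every $\alpha\in\cO_L\setminus\{0\}$ with $\alpha\not\equiv1$. This covers the fibers with good reduction, ordinary or not, and the Mumford curves near $t=0$. Substituting $q=1$ gives the regulator of \cite{AM} for all $p\nmid N$, expanded at $\lambda=1$ instead of $\lambda=0$. The precise statement is Theorem \ref{main}. We do not treat $p\mid N$, nor the fibers with $\alpha\equiv1,\infty$.

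Scholze asked whether the $q$-de Rham cohomology of the Legendre family is related to Heine's equation \cite[\S8]{Sc}. Frobenius structures on basic hypergeometric equations were studied by Shirai \cite{Sh}, Vargas-Montoya \cite{VM} and Smirnov \cite{Sm}. Garoufalidis and Wheeler \cite{GW} constructed basic hypergeometric classes in a naive version of Habiro cohomology. Our multipliers are variants of their operators, and the truncated sums in \eqref{cartier} occur in their work. The description of the cohomology that we need (Theorem \ref{H}) belongs to this circle of ideas; we prove it, but claim no priority for it. In weight one, Bouis and Gazda \cite{BG} relate first Chern classes over number fields to a $q$-logarithm. The contribution here is the computation of the regulator on $K_2$.

As in \cite{AM}, we view the regulator as an extension obtained from two log objects. The proof has three steps. We first give a criterion for a $q$-de Rham class on an affine curve to extend to the compactification (\S\ref{ext-sect}), and verify it for products of $q$-Pochhammer functions (\S\S\ref{poch-sect}--\ref{per-sect}). We then show that the same functions describe the log objects (\S\ref{log-sect}), and compute their product (\S\ref{pf1-sect}). Finally we pass to local systems, and continue the formula into the residue disk of $t=0$ (\S\ref{pf2-sect}).

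\subsection*{Notation.}
We fix $N\geq2$, a prime $p\nmid N$, and a perfect field $k$ of characteristic $p$ containing the $N$-th roots of unity. Put $W=W(k)$, $K=W[1/p]$, and
\[
\pi=q-1,\qquad\Lambda=W[[\pi]],\qquad[s]_Q=\frac{Q^s-1}{Q-1},\qquad[s]=[s]_q.
\]
The letter $n$ always denotes a power $p^r$ with $r\geq1$, and $\Phi_n=\Phi_n(q)$ is the cyclotomic polynomial. For an integer $m\neq0$, the element $[m]$ is a unit times $\prod_{n\mid m}\Phi_n$. We write $(-)^\wedge$ for $p$-adic completion, $(-)^\dag$ for weak completion, and $(-)_K$ for $-\ot_WK$. De Rham cohomology is that of the $p$-adic completion.

Put $I=\{1/N,\ldots,(N-1)/N\}$. For $a\in I$, the Dwork prime $a^{(r)}\in I$ is defined by $p^ra^{(r)}-a\in\{0,\ldots,p^r-1\}$, and $a'=a^{(1)}$.

\section{$K_2$ and extensions of $(\vp,\Gamma)$-modules}\label{ext-sect}
\subsection{$q$-de Rham cohomology of curves}\label{qdr}
Let $S=\Spec W[t,(t-t^2)^{-1}]$, $R=\cO(S)^\wedge$ and $B=R[[\pi]]$. Let $\vp$ be the Frobenius lift with $\vp(q)=q^p$ and $\vp(t)=t^p$. The group $\Gamma=\Z_p\rtimes\Z_p^\times$ consists of the automorphisms
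\[
\tau^v\sigma_c:\quad t\mapsto q^vt,\quad q\mapsto q^c.
\]
Through $\vp:R\to B/[p]$, the prism $(B,([p]))$ is an object of the prismatic site of $S^\wedge$, on which $\Gamma$ acts. For a smooth curve $V/S$, let $R\Gamma_q(V)$ be the prismatic cohomology over $B$ of the base change of $V$ to $B/[p]$. It carries $\vp$ and $\Gamma$. This subsection also applies with $\Spec W$ and $\Lambda$ in place of $S$ and $B$.

We use the following facts from \cite[Theorems 1.8, 16.18, 16.22]{BS}. Modulo $\pi$, the complex $R\Gamma_q(V)$ is de Rham cohomology. It is perfect if $V/S$ is proper. Suppose that $V$ is affine with an \'etale map $z:V\to\mathbb A^1_S$. Put $A_V=\cO(V)^\wedge[[\pi]]$, extend $\vp$ and $\sigma_c$ by $\vp(z)=z^p$ and $\sigma_c(z)=z$, and let $\gamma$ be the $B$-automorphism with $\gamma(z)=qz$ that is trivial modulo $\pi$. Then
\[
R\Gamma_q(V)\cong[A_V\xrightarrow{\ \nabla\ }zA_V],\qquad\nabla=(\gamma-1)/\pi.
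\]
We write $\cl g\in H^1_q(V)$ for the class of $g\in zA_V$. It reduces to $g\,\dlog z$ modulo $\pi$.

Put $\Gamma_0=\gamma^{\Z_p}$. Evaluation at the prism $(A_V,([p]))$ gives a map
\begin{equation}\label{ev}
H^1_q(V)\lra H^1(\Gamma_0,A_V),\qquad\cl g\longmapsto(\gamma\mapsto\pi g).
\end{equation}
Indeed, the comparison of \cite{BS} sends a \v Cech--Alexander cocycle $w(z_1,z_2)$ to its $q$-derivative in $z_2$, which on the diagonal is $w(z,qz)/\pi$. The map \eqref{ev} is injective. Since $\sigma_c\gamma=\gamma^c\sigma_c$, its functoriality gives
\begin{equation}\label{act}
\vp\cl g=[p]\cl{\vp g},\qquad\sigma_c\cl g=\frac{[c]}{c}\cl{\sigma_cg}
\end{equation}
for integers $c>0$ prime to $p$. We take cohomology of abstract groups throughout. On a summand of $A_V$ where $\gamma-1$ is injective, a cocycle automatically satisfies $w(\gamma^c)=[c]_\gamma w(\gamma)$, so there \eqref{act} holds for all $c\in\Z_p^\times$.

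We need two realizations of a class. The first is
\[
\iota:H^1_q(V)\lra H^1_\dR(V/R)_K[[\pi]],\qquad
\cl{\textstyle\sum g_i\pi^i}\longmapsto\textstyle\sum(g_i\,\dlog z)\pi^i.
\]
For the second, note that $\gamma$ has order $n$ on $A_V/\Phi_n$. The rule $g\,\dlog z\ot b\mapsto b\vp^r(g)$ identifies $\Omega^1(V/S)^\wedge\ot_{R,\vp^r}(B/\Phi_n)_K$ with the $\gamma$-invariants in $(zA_V/\Phi_n)_K$. Through this identification we define the $1$-form
\[
C_n\cl g=\frac1n\sum_{j=0}^{n-1}\gamma^j(g)\mod\Phi_n .
\]

\begin{lem}\label{indep}
The maps $\iota$ and $C_n$ are well defined and independent of $z$.
\end{lem}
\begin{proof}
On $\cO(V)^\wedge_K[[\pi]]$ we have $\gamma=q^{z\,d/dz}$, so $\nabla$ is $z\,d/dz$ times an invertible operator. Hence $\iota$ is well defined, and it becomes bijective after reducing modulo $\pi^m$ and inverting $p$. It is the de Rham comparison modulo $\pi$, and it transforms $(c/[c])\sigma_c$ into the substitution $q\mapsto q^c$. So two choices of $z$ differ by a $K[[\pi]]$-linear automorphism of the target which is trivial modulo $\pi$ and commutes with these substitutions. It preserves the constants, and is therefore the identity.

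The Hodge--Tate isomorphism is defined by the structure map and the Bockstein operator, so it sends $g\,\dlog z$ to $\cl{\vp g}\in H^1_q(V)/[p]$. Applying $\vp^{r-1}$ gives $[p^{r-1}]\cl{\vp^rg}\in H^1_q(V)/\Phi_n$. After inverting $p$, the map $C_n$ is $[p^{r-1}]$ times the inverse of this canonical map.
\end{proof}

\subsection{Classes that extend to the compactification}
Let $X/S$ be a smooth proper curve and $U=X\setminus\coprod Z_i$, with $Z_i$ finite \'etale over $S$. We assume that each $U\cup Z_i$ is affine and has an \'etale coordinate $z$ with $Z_i=\{z=0\}$. Put $B_i=\cO(Z_i)^\wedge[[\pi]]$. In this coordinate, the cone of $R\Gamma_q(U\cup Z_i)\to R\Gamma_q(U)$ is
\[
\widehat\bigoplus_{m\geq1}B_iz^{-m}\lra\widehat\bigoplus_{m\geq0}B_iz^{-m},\qquad z^{-m}\longmapsto[-m]z^{-m},
\]
with $(p,\pi)$-completed sums. This map is injective. If $Q_i$ is its cokernel, we get an exact sequence
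\begin{equation}\label{loc}
0\lra H^1_q(X)\lra H^1_q(U)\lra\textstyle\bigoplus_iQ_i .
\end{equation}
The same holds for de Rham cohomology, with $Q_i/\pi$ in place of $Q_i$.

\begin{prop}\label{crit}
A class $w\in H^1_q(U)$ lies in $H^1_q(X)$ if, for every $i$,
\begin{enumerate}
\item[(a)] the image of $\iota(w)$ in $(Q_i/\pi)_K[[\pi]]$ is zero, and
\item[(b)] the form $C_n(w)$ has no pole along $Z_i$, for every $n$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{indep} we may use the coordinate $z$. Let $\sum b_mz^{-m}$ represent the image of $w$ in $Q_i$. By (b), $\Phi_n$ divides $b_m$ whenever $n\mid m$. Hence $b_m/[-m]\in B_i$ for $m\geq1$. By (a), $b_0=0$ and each $\pi$-coefficient of $b_m/m$ tends to $0$. The $\pi$-coefficients of $m/[-m]$ are polynomials in $m$. Therefore $b_m/[-m]\to0$, and $w$ vanishes in $Q_i$.
\end{proof}

\begin{lem}\label{inv}
Let $w\in H^1_q(U)$. Suppose that $\vp w-[p]^2w$ and all $(c/[c])^2\sigma_cw-w$ lie in $H^1_q(X)$. Then $w\in H^1_q(X)$.
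\end{lem}
\begin{proof}
For $c=1+n$, the operator $(c/[c])^2\sigma_c-1$ is multiplication by $n$ modulo $\Phi_n$, by \eqref{act}. This gives (b).

Invariance under $\sigma_c$ shows that the image of $\iota(w)$ is $(\pi/\log q)w_0$ with $w_0\in(Q_i/\pi)_K$. The condition on $\vp$ then says that $\vp w_0=p^2w_0$ for the crystalline Frobenius. Write $w_0=(d_0+\sum_{m\geq1}md_mz^{-m})\dlog z$ with $md_m\to0$. We get $\vp(d_0)=pd_0$, so $d_0=0$. We also get $e_m:=\vp(d_m)-p^2d_{pm}\to0$. Since $p^{2j}d_{p^jm}\to0$ as $j\to\infty$, iteration gives $|d_m|\leq\sup_j|e_{p^jm}|$. Thus $d_m\to0$, which is (a).
\end{proof}

\subsection{Extensions associated to $K_2$}\label{K2}
The Breuil--Kisin twist $\Lambda\{1\}$ has a basis $\bk$ such that $\pi\bk$ is the prismatic logarithm of $q^p$ \cite[\S2.6]{BL}. Thus
\[
\vp(\bk)=[p]^{-1}\bk,\qquad\sigma_c(\bk)=(c/[c])\,\bk.
\]
For a module or complex $E$ with $\vp$ and $\Gamma$, let $H^\bullet_{\vp,\Gamma}(E\{j\})$ be the $\Gamma$-cohomology of the fiber of $1-\vp:E\ot\Lambda\bk^j\to E\ot[p]^{-j}\Lambda\bk^j$. For a module, $H^1_{\vp,\Gamma}(E\{j\})$ classifies extensions $E\{j\}\oplus Be$. Such an extension is given by the elements $(1-\vp)e$ and $(\delta-1)e$ for $\delta\in\Gamma$.

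Let $H^\bullet_\syn(X,\Z_p(j))$ be the syntomic cohomology of $X^\wedge$ in the sense of \cite[\S7.4]{BL}. The Chern classes of \cite[\S9]{BL} and the construction of \cite{Gi} give the first of the maps
\begin{equation}\label{chern}
K_2(X)\lra H^2_\syn(X,\Z_p(2))\lra H^2_{\vp,\Gamma}(R\Gamma_q(X)\{2\}).
\end{equation}
The second forgets the Nygaard filtration and restricts to the prism $B$.

For a unit $h$, the class $c_1(h)$ defines an extension $0\to\cO\{1\}\to\cL(h)\to\cO\to0$ of prismatic crystals with Frobenius. It is the Kummer extension pushed out by the prismatic logarithm, and its Hodge--Tate class is $\dlog h$ \cite[\S\S7.5--7.6]{BL}. A symbol $\{h_1,h_2\}$ is sent to $\pm c_1(h_1)c_1(h_2)$. We fix the universal sign, here and in \'etale cohomology, so that it corresponds to the $2$-extension
\begin{equation}\label{yoneda}
0\lra\cO\{2\}\lra\cL(h_2)\{1\}\lra\cL(h_1)\lra\cO\lra0.
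\end{equation}

\section{Syntomic regulators via basic hypergeometric functions}
\subsection{The curve $(1-x_1^N)(1-x_2^N)=t$}
From now on $f:X\to S$ is the closure of this curve in $\mathbb P^1_S\times_S\mathbb P^1_S$. It is smooth of genus $(N-1)^2$. Put $u_i=1-x_i^N$, and let $U$ be the locus $x_1,x_2\neq0,\infty$. The coordinates $x_1^{\pm1},x_2^{\pm1}$ show that the assumptions preceding \eqref{loc} hold. On $U$ we use the coordinate $z=u_1$. For $\ua=(a_1,a_2)\in I^2$, the form
\[
\omega^0_\ua=x_1^{-Na_1}x_2^{-Na_2}\,\dlog u_1
\]
is regular on $X$.

The group $\mu_N\times\mu_N$ acts on $X$. The \emph{new part} of a $\Z_p[\mu_N\times\mu_N]$-module is the summand killed by the norms of both factors. The quotient of $X$ by either factor is $\mathbb P^1$, so the new part of the de Rham cohomology is exactly $H^1_\dR(X/R)$. Hence the new part of $R\Gamma_q(X)$ is $H[-1]$, where $H=H^1_q(X)$ is finite projective over $B$ and $H/\pi=H^1_\dR(X/R)$. Taking new parts in \eqref{chern} defines
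\[
\reg_q:K_2(X)\lra H^1_{\vp,\Gamma}(H\{2\}).
\]

For $\nu_i,\nu_i'\in\mu_N$, consider the Ross symbol of \cite{A1}
\[
\xi=\{h_1,h_2\},\qquad h_i=\frac{1-\nu_ix_i}{1-\nu'_ix_i}.
\]
Its tame symbols along $X\setminus U$ are $N$-th powers of elements of $\mu_N$, so it lifts to $K_2(X)$. We choose any lift. Put
\[
\beta_{i,a}=N^{-1}\bigl(\nu_i^{-Na}-(\nu_i')^{-Na}\bigr),\qquad\beta_\ua=\beta_{1,a_1}\beta_{2,a_2}.
\]

\subsection{Main Theorem}
Let $\cC$ be the ring of locally analytic functions $\Z_p\to K$ of a variable $s$. For $\eta\in\cC[[\pi]]$ put
\begin{equation}\label{F}
F_\ua(\eta)=\sum_{m\geq0}\eta(m+\rho)\prod_{j=0}^{m-1}\frac{[a_1+\rho+j][a_2+\rho+j]}{[1+\rho+j]^2}\;t^m\ \in K[[\pi,t]][\rho]/(\rho^2),
\end{equation}
where $\eta(m+\rho)=\eta(m)+\eta'(m)\rho$. At $\rho=0$, the series $F_\ua(1)$ is ${}_2\phi_1(q^{a_1},q^{a_2};q;q,t)$. Define $\ve_1(\eta),\ve_2(\eta)\in K[[\pi,t]]$ by
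\begin{equation}\label{eps}
F_\ua(\eta)=\ve_1(\eta)F_\ua(1)+\ve_2(\eta)F_\ua([s]).
\end{equation}
These are two linear equations. Their determinant is $\log q/\pi$ at $t=0$, so Cramer's rule solves them.

For $a\in I$, $c\in\Z_p^\times$ and an integer $m\geq0$, put $\kappa_a(m)=0$ if $p\nmid m$, and
\[
\kappa_a(m)=\frac{\prod_{0\leq j<m,\ p\nmid1+j}[1+j]}{\prod_{0\leq j<m,\ p\nmid a+j}[a+j]}\quad(p\mid m),\qquad
\kappa_{a,c}(m)=\prod_{j=0}^{m-1}\frac{[c]_{q^{a+j}}}{[c]_{q^{1+j}}}.
\]
On multiples of $p$, the first is a ratio of values of Koblitz's $p$-adic $q$-gamma function \cite{Ko}. We shall see in \S\ref{poch-sect} that both extend to elements of $\cC[[\pi]]$. Put $\kappa_\ua=\kappa_{a_1}\kappa_{a_2}$ and $\kappa_{\ua,c}=\kappa_{a_1,c}\kappa_{a_2,c}$.

In \S\ref{per-sect} we construct explicit lifts $\omega_\ua\in H$ of $\omega^0_\ua$. With $D=(\tau-1)/\pi$, write
\[
\omega_\ua(\eta)=\ve_1(\eta)\,\omega_\ua+\ve_2(\eta)\,D\omega_\ua .
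\]
It is part of Theorems \ref{H} and \ref{main}\,(1) that $\ve_i(\eta)\in W[(1-t)^{-1}]^\dag[[\pi]]$ for each $\eta$ occurring there.

\begin{thm}\label{H}
The elements $\omega_\ua,D\omega_\ua$ $(\ua\in I^2)$ form a basis of $H$, and
\begin{align*}
\vp(\omega_{\ua'})&=[p]\,\omega_\ua(\kappa_\ua),&
\tau^v\sigma_c(\omega_\ua)&=c^{-1}[c]\,\omega_\ua(q^{vs}\kappa_{\ua,c}),\\
\vp(D\omega_{\ua'})&=\omega_\ua([s]\kappa_\ua),&
\tau^v\sigma_c(D\omega_\ua)&=c^{-1}\omega_\ua(q^{vs}[cs]\kappa_{\ua,c}).
\end{align*}
\end{thm}

Let $C$ be the completed algebraic closure of $K$, and $\epsilon=(1,\zeta_p,\ldots)\in C^\flat$ a compatible system of primitive $p$-power roots of unity. Put $B^+=W[t,(1-t)^{-1}]^\wedge[[\pi]]$.

\begin{thm}\label{main}
Let $p$ be any prime not dividing $N$.
\begin{enumerate}
\item The class $\reg_q(\xi)$ is represented by $M=H\{2\}\oplus Be$, where
\begin{align}
(1-\vp)e&=\sum_{\ua\in I^2}\beta_\ua\,\omega_\ua\Bigl(\frac{1-\kappa_\ua}{[s]}\Bigr)\bk^2,\label{m1}\\
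(\tau^v\sigma_c-1)e&=\sum_{\ua\in I^2}\beta_\ua\,\omega_\ua\Bigl(\frac{c\,q^{vs}\kappa_{\ua,c}}{[cs]}-\frac1{[s]}\Bigr)\bk^2.\label{m2}
\end{align}
In particular $De=\sum\beta_\ua\omega_\ua\bk^2$.

\item Let $L/K$ be a finite extension and $\alpha\in L$ with $0<|\alpha|\leq1$ and $|1-\alpha|=1$. Choose $\alpha^\flat=(\alpha,\alpha^{1/p},\ldots)$, and map $B^+$ to $W(C^\flat)$ by sending $q,t$ to the Teichm\"uller lifts of $\epsilon,\alpha^\flat$. The action of $G_L$ on $\epsilon,\alpha^\flat$ defines $G_L\to\Gamma$. Let $M^+$ be the $B^+$-span of $\omega_\ua\bk^2$, $D\omega_\ua\bk^2$ and $e$. Then there is an exact sequence of $G_L$-modules
\[
0\lra H^1_\et(X_{\alpha,C},\Z_p(2))\lra\bigl(M^+\ot_{B^+}W(C^\flat)\bigr)^{\vp=1}\lra\Z_p\lra0,
\]
whose class is the \'etale regulator of $\xi|_{X_\alpha}$.

\item Let $\alpha\in W$ with $\alpha\not\equiv0,1$ mod $p$, and put $z_\alpha=\vp(\alpha)/\alpha^p$. Up to a universal sign, the rigid syntomic regulator is
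\[
\reg_\syn(\xi|_{X_\alpha})=\sum_{\ua\in I^2}\beta_\ua\,\omega_\ua\Bigl(\frac{1-z_\alpha^{s/p}\kappa_\ua}{s}\Bigr)\Big|_{q=1,\,t=\alpha}\in H^1_\dR(X_\alpha/K).
\]
Here the coefficients at $q=1$ lie in $W[(1-t)^{-1}]^\dag_K$.
\end{enumerate}
\end{thm}

\begin{rem}
The new results are (1) and (2); part (3) links them with the earlier work. At $q=1$ and $\rho=0$, the series $F_\ua((1-\kappa_\ua)/[s])$ is the numerator of Asakura's function of logarithmic type \cite{A1}. If $|\alpha|=1$, then $H^2_\syn(X_\alpha,\Z_p(2))$ injects into the \'etale cohomology of the generic fiber \cite[Theorem 1.8]{BM}. So (2) determines the new part of the integral syntomic class.
\end{rem}

\subsection{The fibration of Asakura and Miyatani}
The substitution $x=x_2^{-N}$, $y=(1-x)x_1/x_2$, $\lambda=1-t$ identifies \eqref{AM} with the quotient of $X$ by the diagonal $\mu_N$. It turns $(1-x)^{i-1}dx/y^i$ into $\omega^0_{(i/N,1-i/N)}$, and $\xi_\AM$ into $\{(x_1-\zeta_1x_2)/(x_1-\zeta_2x_2),u_1/u_2\}$.

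For $g=1-\nu x_1$ and $g'=1-\nu\zeta x_2$, the Steinberg relation for $g/g'$ reads
\[
\{\nu(x_1-\zeta x_2),g/g'\}=\{g',g\}-\{g',-1\}.
\]
Sum over $\nu\in\mu_N$, and subtract the results for $\zeta=\zeta_1$ and $\zeta=\zeta_2$. Modulo $N$-torsion we obtain, in $K_2$ of the function field,
\[
\xi_\AM=\sum_{\nu\in\mu_N}\left\{\frac{1-x_1}{1-\nu x_1},\frac{1-\nu\zeta_1x_2}{1-\nu\zeta_2x_2}\right\}.
\]
The factor $1-x_1$ contributes nothing, since the second entries have product $1$. We use the right hand side to lift $\xi_\AM$ to $K_2(X)[1/N]$. Theorem \ref{main} then holds for $\xi_\AM$, with
\[
\beta_{(i/N,\,1-i/N)}=(\zeta_2^i-\zeta_1^i)/N,\qquad\beta_\ua=0\quad(a_1+a_2\neq1).
\]
Since $p\nmid N$, the integral cohomology of \eqref{AM} is the summand $a_1+a_2=1$ of that of $X$.

\section{$q$-Pochhammer functions}\label{poch-sect}
\subsection{Multipliers}
Let $V=\Spec W[x^{\pm1},u^{-1}]$ with coordinate $u=1-x^N$. We write $(1-u)^{-a}$ for $x^{-Na}$. Functions regular at $x=1$ are expanded there in powers of $u$. This expansion commutes with $\vp,\gamma,\sigma_c$, and it is injective on $k[x^{\pm1}]$, so it detects integrality.

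For $a\in I$, let $\cA^0_a$ be the space of series $g=\sum_{j\geq0}g_j(1-u)^{-a-j}$ with $g_j\in K$ decreasing exponentially. Put $\cA_a=\cA_a^0[[\pi]]$ and
\[
f_a=\frac{(q^au;q)_\infty}{(u;q)_\infty}=\sum_{m\geq0}c_a(m)u^m,\qquad c_a(m)=\prod_{j=0}^{m-1}\frac{[a+j]}{[1+j]}.
\]

\begin{lem}\label{poch}
The series $f_a$, $\vp f_{a'}$ and $\sigma_cf_a$ lie in $\cA_a\cap A_V$. The operator $\nabla$ maps $\cA_a$ bijectively onto the elements of $\cA_a$ vanishing at $u=0$.
\end{lem}
\begin{proof}
Put $T=(1-u)^{-1}$. For a positive integer $a$ we have
\[
(1-u)^af_a=\prod_{j=0}^{a-1}\bigl(1-(q^j-1)(T-1)\bigr)^{-1}.
\]
The coefficient of $\pi^i$ lies in $\Z_p[T]$ and has degree $\leq i$. By continuity this holds for all $a\in\Z_p$, which settles $f_a$ and $\sigma_cf_a$. For $\vp f_{a'}$, use that $(1-u^p)/(1-u)^p\in1+p\Z[T]$.

The operator $u\,d/du$ sends $(1-u)^{-s}$ to $s((1-u)^{-s-1}-(1-u)^{-s})$, and $|a+j|^{-1}\leq N(j+1)$. This proves the last assertion for $u\,d/du$, and hence for $\nabla$.
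\end{proof}

The coefficient of $u^m$ in $g\in\cA^0_a$ is $G_g(m)(a)_m/m!$, where
\[
G_g(s)=\sum_jg_j\frac{(a+s)_j}{(a)_j}.
\]
Since $|j!/(a)_j|\leq N(j+1)$, this is a Mahler series in $-a-s$ with exponentially decreasing coefficients. So it converges in $\cC$, by Amice's theorem. Extend $g\mapsto G_g$ to $\cA_a$ coefficientwise. As $G_{f_a}\equiv1$ mod $\pi$, we can define the \emph{multiplier} $\eta_g=G_g/G_{f_a}\in\cC[[\pi]]$. Then
\[
g=\sum_{m\geq0}\eta_g(m)c_a(m)u^m,
\]
and $\eta_g$ is determined by its values at the positive integers.

The multipliers of $\vp f_{a'}$ and $\sigma_cf_a$ are $\kappa_a$ and $\kappa_{a,c}$, because $[ps]=[p]\vp([s])$ and $\sigma_c([s])=[s][c]_{q^s}/[c]$. Define $\ell_a,\ell_{a,c}\in\cA_a$ by
\begin{equation}\label{ell}
\nabla\ell_a=f_a-\vp f_{a'},\qquad[c]_\gamma\nabla\ell_{a,c}=c\,\sigma_cf_a-[c]_\gamma f_a .
\end{equation}
Their multipliers are $(1-\kappa_a)/[s]$ and $(c\kappa_{a,c}/[c]_{q^s}-1)/[s]$.

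\subsection{Congruences at roots of unity}
Let $P_a$ be the set of $g\in\cA_a$ such that, for all $m\geq1$ and all $n$,
\[
\eta_g(m)\in\Lambda,\qquad\eta_g(m+n)\equiv\eta_g(m)\mod\Phi_n.
\]
By continuity these conditions then hold for $m=0$ as well. Hence $P_a\subset A_V$.

\begin{lem}\label{lucas}
For $g\in P_a$ and $n=p^r$ we have
\[
g\equiv\vp^r\bigl(x^{-Na^{(r)}}\bigr)\sum_{m<n}\eta_g(m)c_a(m)u^m\mod\Phi_n.
\]
\end{lem}
\begin{proof}
Evaluate $c_a$ at a primitive $n$-th root of unity. In the block of factors with $in\leq j<(i+1)n$, the nonzero numerators and denominators cancel, and the remaining pair gives $(a^{(r)}+i)/(1+i)$. This is the $q$-Lucas congruence $c_a(m+ln)\equiv c_a(m)(a^{(r)})_l/l!$ for $m<n$. So the two sides have the same expansion.
\end{proof}

\begin{lem}\label{P}
The elements $f_a$, $\vp f_{a'}$, $\sigma_cf_a$, $\ell_a$, $\ell_{a,c}$ lie in $P_a$. The $\Lambda$-module $P_a$ is $\pi$-adically complete, and stable under $\nabla$, $\gamma^v$ and $\sigma_c$.
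\end{lem}
\begin{proof}
Let $\psi:\Z_p\to\Lambda^\times$ be either $\psi(s)=[c]_{q^s}$, or the function equal to $[s]^{-1}$ on $\Z_p^\times$ and to $1$ on $p\Z_p$. In both cases $\psi(s)$ mod $\Phi_n$ and $\psi(s+n)/\psi(s)$ mod $\Phi_n^2$ depend only on $s$ mod $n$.

Consider the product $\prod_{j<m}\psi(a+j)/\psi(1+j)$. In a block of $n$ consecutive factors, both $a+j$ and $1+j$ run through $\Z_p/n$. So the block is $\equiv1$ mod $\Phi_n$, and modulo $\Phi_n^2$ it is unchanged by the shift $j\mapsto j+n$. It follows that $\vartheta=\kappa_a$ and $\vartheta=\kappa_{a,c}$ satisfy $\vartheta(0)=1$ and
\[
\vartheta(m+n)\equiv\vartheta(m)\bmod\Phi_n,\qquad
\vartheta(ln)-1\equiv l(\vartheta(n)-1)\bmod\Phi_n^2 .
\]
The same holds for $c/[c]_{q^m}$, and for products of such functions.

For any such $\vartheta$, the quotient $(\vartheta(m)-1)/[m]$ lies in $\Lambda$, because $\Phi_n$ divides the numerator when $n\mid m$. It is periodic modulo $\Phi_n$. For $n\nmid m$ this follows from the first congruence. For $m=ln$ it follows from the second and from $[ln]\equiv l[n]$ mod $\Phi_n^2$. This proves the first assertion. The second is clear, since the three operators change $\eta$ into $[s]\eta$, $q^{vs}\eta$ and $\kappa_{a,c}\sigma_c(\eta)$.
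\end{proof}

\section{Periods and Frobenius on $H^1_q(X)$}\label{per-sect}
Let $\gamma_i$ be the automorphism of $A_U$ that multiplies $u_i$ by $q$ and fixes the other $u_j$. Both lift $\tau$, and $\gamma=\gamma_1\gamma_2^{-1}$. Let $\theta$ denote the Gauss--Manin derivative $t\,d/dt$. It is induced by either of $u_i\,\partial/\partial u_i$.

Let $\cA_\ua$ consist of the sums $\sum_j\pi^jg_j$, where each $g_j$ is a finite sum of products $g(u_1)g'(u_2)$ with $g\in\cA_{a_1}$ and $g'\in\cA_{a_2}$. To such a sum we attach the corresponding sum of the products $\eta_g\eta_{g'}$, again called its multiplier. Define $P_\ua\subset A_U$ in the same way from $P_{a_1}$ and $P_{a_2}$. Put
\[
\omega_\ua=\cl{f_{a_1}(u_1)f_{a_2}(u_2)},\qquad\omega_\ua'=\cl{(\nabla f_{a_1})(u_1)f_{a_2}(u_2)}.
\]
The multipliers are $1$ and $[s]$, and $(\tau-1)\omega_\ua=\pi\omega'_\ua$.

\begin{lem}\label{basis}
The classes $\omega^0_\ua,\theta\omega^0_\ua$ form a basis of $H^1_\dR(X/R)$.
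\end{lem}
\begin{proof}
Regular forms pair to zero under the cup product. The class $\theta\omega^0_\ua$ pairs to zero with $\omega^0_{\underline b}$ unless $\ua+\underline b=(1,1)$. It is represented by $(1-u_2)^{-a_2}d(1-u_1)^{-a_1}$, whose poles are the $N$ points with $x_1=0$. A local primitive times $\omega^0_{(1,1)-\ua}$ has residue $-N/(1-t)$ at each of them. So the Gram determinant is a unit.
\end{proof}

\begin{prop}\label{period}
If $g\in\cA_\ua$ has multiplier $\eta$, then $\ve_i(\eta)\in W[(1-t)^{-1}]^\dag_K[[\pi]]$ and
\[
g\,\dlog u_1=\ve_1(\eta)\,\iota(\omega_\ua)+\ve_2(\eta)\,\iota(\omega'_\ua)\quad\text{in }H^1_\dR(U/R)_K[[\pi]].
\]
All the coefficients of this class come from $H^1_\dR(X/R)_K$.
\end{prop}
\begin{pf}
\end{pf}
\begin{proof}
We drop $\ua$ from the notation, and write $F^0$ for \eqref{F} at $q=1$. Let first $g=g_1g_2$ with $g_i\in\cA^0_{a_i}$, and put $G=G_{g_1}G_{g_2}$. We claim that there are $E_1,E_2\in W[(1-t)^{-1}]^\dag_K$ with
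\begin{equation}\label{red}
g\,\dlog u_1=E_1\omega^0+E_2\theta\omega^0,\qquad F^0(G)=E_1F^0(1)+E_2F^0(s).
\end{equation}

Take $g=(1-u_1)^{-a_1-j}(1-u_2)^{-a_2-l}$. Then $G$ is a polynomial of degree $j+l$, the class of $g\,\dlog u_1$ is $G(\theta)\omega^0$, and $t^\rho F^0(G)=G(\theta)(t^\rho F^0(1))$. The operator $\theta^2-t(\theta+a_1)(\theta+a_2)$ kills $t^\rho F^0(1)$ modulo $\rho^2$. It also kills $\omega^0$, because $u\,d/du$ and $u(u\,d/du+a)$ agree on $(1-u)^{-a}$. Division by this operator gives \eqref{red}, where the $E_i$ are polynomials in $(1-t)^{-1}$ of degree $\leq j+l$.

The form $g\,\dlog u_1$ has no residues, and its poles have order at most $N(j+l+1)$. Let $p^d$ be the largest power of $p$ not exceeding this number. By the de Rham version of \eqref{loc}, the class of $p^dg\,\dlog u_1$ lies in $H^1_\dR(X/R)$. By Lemma \ref{basis}, the $p^dE_i$ are integral, and $p^d$ times the first relation in \eqref{red} holds with a primitive in $\cO(U)^\wedge$. These bounds grow only linearly in $j+l$. So we may sum the relations with exponentially decreasing coefficients, which proves the claim.

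Apply \eqref{red} to each $\pi$-coefficient of $g\in\cA_\ua$, and of the representatives of $\omega$ and $\omega'$. The matrix expressing $\iota(\omega),\iota(\omega')$ by $\omega^0,\theta\omega^0$ is the identity modulo $\pi$, so we can invert it. It remains to compare $F^0$ with $F$. The identity
\[
G_{f_a}(s+1)(a+s)[1+s]=G_{f_a}(s)(1+s)[a+s]
\]
holds at the positive integers, hence in $\cC[[\pi]]$. It gives $F^0(G)=G_{f_{a_1}}(\rho)G_{f_{a_2}}(\rho)F(\eta)$. The factor in front is a unit independent of $g$. Therefore the coefficients of $g\,\dlog u_1$ solve \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H}]
Let $g\in P_\ua$ have multiplier $\eta$. For $m,m'<n$, the average of $u_1^mu_2^{m'}$ under $\gamma$ vanishes modulo $\Phi_n$ unless $m=m'$. So Lemma \ref{lucas} gives
\begin{equation}\label{cartier}
C_n\cl g=\omega^0_{\ua^{(r)}}\ot\sum_{m<n}\eta(m)c_{a_1}(m)c_{a_2}(m)t^m,
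\end{equation}
which has no poles. By Propositions \ref{crit} and \ref{period}, we have $\cl g\in H$.

In particular $\omega_\ua,\omega'_\ua\in H$, and $\omega_\ua'=D\omega_\ua$. These form a basis, by Lemma \ref{basis} and Nakayama's lemma. Now Proposition \ref{period} shows that
\begin{equation}\label{key}
\cl g=\omega_\ua(\eta)\qquad(g\in P_\ua).
\end{equation}
The coefficients $\ve_i(\eta)$ lie in $B$, and therefore in $W[(1-t)^{-1}]^\dag[[\pi]]$. The four formulas follow from \eqref{act}, \eqref{key} and Lemma \ref{P}.
\end{proof}

\section{The log objects}\label{log-sect}
Let $V$ be as in \S\ref{poch-sect}, with the group of automorphisms $\gamma^v\sigma_c$ of $A_V$. Let $h=(1-\nu x)/(1-\nu'x)$ and $\beta_a=N^{-1}(\nu^{-Na}-(\nu')^{-Na})$. Put
\[
f_h=\sum_{a\in I}\beta_af_a,\qquad\ell_h=\sum_{a\in I}\beta_a\ell_a,\qquad P=\bigoplus_{a\in I}P_a .
\]
Since $\dlog(1-\nu x)=N^{-1}\sum_{j=0}^{N-1}(\nu x)^{-j}\dlog u$, we have $f_h\,\dlog u\equiv\dlog h$ mod $\pi$. Since $\vp(\beta_{a'})=\beta_a$, we have $\nabla\ell_h=f_h-\vp f_h$.

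\begin{prop}\label{log}
We can write $\cL(h)(A_V)=A_V\bk\oplus A_Ve$, with $e$ a lift of $1$, so that
\[
(\gamma-1)e=\pi f_h\bk,\qquad(1-\vp)e=\ell_h\bk,\qquad(\gamma^v\sigma_c-1)e\in P\bk .
\]
\end{prop}
\begin{proof}
A superscript $-$ denotes the summand killed by the norm of $\mu_N$. The unit $h$ has norm $1$, so there is a lift $e$ whose cocycle has values in the minus part. We modify it only within this part.

The group acts trivially on the prism $(A_V/\pi,(p))$. Hence $(\delta-1)e\in\pi A_V\bk$ for every group element $\delta$. Write $(1-\vp)e=g\,\vp(\bk)$. Then $(\delta-1)(g\vp(\bk))=(1-\vp)(\delta-1)e$ lies in $A_V\bk$, so $g$ is invariant modulo $[p]$. The invariants of $A_V/[p]=\cO(V)^\wedge[\zeta_p]$ are $\vp(\cO(V)^\wedge)$. So $g\equiv\vp(g_0)$ mod $[p]$ for some $g_0\in\cO(V)^\wedge$. Replacing $e$ by $e+g_0\bk$, we get
\[
(1-\vp)e=\ell\bk,\qquad(\gamma-1)e=\pi w\bk,\qquad\nabla\ell=w-\vp w\qquad(\ell,w\in A_V^-).
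\]

Let $w_0$ be the reduction of $w$ modulo $\pi$. The last equation gives $C_p\cl w=C_p\cl{\vp w}=w_0\,\dlog u$. The left side is the Hodge--Tate class $\dlog h$. Hence $w\equiv f_h$ mod $\pi$.

The class $\cl w\bk$ comes from $c_1(h)$, so it is $\sigma_c$-invariant. Thus $\iota\cl w$ is the constant $\dlog h$. The same is true of $\iota\cl{f_h}$, by Lemma \ref{poch} applied to $f_a-(1-u)^{-a}$. Therefore
\[
w-f_h=\nabla(\pi y),\qquad y=\textstyle\sum y_i\pi^i\in\cO(V)_K^{\wedge,-}[[\pi]].
\]
The operator $\nabla$ is injective on the minus part, and $\nabla\vp=[p]\vp\nabla$. It follows that $\ell-\ell_h=\pi(y-\vp y)$, so $y-\vp y\in A_V$.

We claim that $y\in A_V$. If $y_0$ were not integral, a multiple $p^jy_0$ would reduce to a nonzero solution of $Y^p=Y$ in the minus part of the domain $\cO(V)/p$. This is impossible. If $i\geq1$ and $y_0,\ldots,y_{i-1}$ are integral, then $y_i-p^i\vp y_i$ is integral, and hence so is $y_i$. This proves the claim.

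The lift $e-\pi y\bk$ satisfies the first two formulas. For this lift, the cocycle relations and the injectivity of $\gamma-1$ give $(\gamma^v-1)e=\pi[v]_\gamma f_h\bk$. The relation $\sigma_c\gamma=\gamma^c\sigma_c$ and \eqref{ell} give $(\sigma_c-1)e=\sum\beta_a\ell_{a,c}\bk$. Lemma \ref{P} completes the proof.
\end{proof}

\section{Proof of Main Theorem : Part 1}\label{pf1-sect}
We prove Theorem \ref{main} (1). Let $H'$ be the new part of $H^1(\Gamma_0,A_U)$. By evaluation at $\gamma$, it is the new part of $A_U/(\gamma-1)A_U$. It contains $H$ by \eqref{ev} and \eqref{loc}.

\begin{lem}\label{inj}
The map $H^1_{\vp,\Gamma}(H\{2\})\to H^1_{\vp,\Gamma}(H'\{2\})$ is injective.
\end{lem}
\begin{proof}
It suffices to show that $H^0_{\vp,\Gamma}((H'/H)\{2\})=0$. Let $g\bk^2$ represent an element, with $g\in A_U$. Modulo $\pi$ we have $\vp g\equiv p^2g$. Since $\vp$ preserves the $p$-adic norm on $\cO(U)^\wedge$, this forces $g\in\pi A_U$. So the class comes from $H^1_q(U)$, and it lies in $H$ by Lemma \ref{inv}.
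\end{proof}

We compute the image of $\reg_q(\xi)$ under this map. Let $\Gamma_U$ be the group of the $\gamma_1^{v_1}\gamma_2^{v_2}\sigma_c$, an extension of $\Gamma$ by $\Gamma_0$. Pull back the element of Proposition \ref{log} to $e_i\in\cL(h_i)(A_U)$. Put $f_i=f_{h_i}(u_i)$ and $\ell_i=\ell_{h_i}(u_i)$, and write $w_i(\delta)=(\delta-1)e_i$ for $\delta\in\Gamma_U\cup\{\vp\}$.

Evaluate \eqref{yoneda} at $A_U$ and take $\Gamma_0$-cohomology. Let $\chi:\Gamma_0\to\cL(h_2)(A_U)\{1\}$ be the cocycle
\[
\chi(\gamma^v)=[v]_\gamma\bigl(w_1(\gamma)e_2\bigr).
\]
The pair $e=(\chi,e_1)$ defines a class in $H^1(\Gamma_0,[\cL(h_2)\{1\}\to\cL(h_1)])$ which lifts $1$. The image of $\reg_q(\xi)$ is the cocycle $\delta\mapsto(\delta-1)e$. Subtracting the coboundary of $w_1(\delta)e_2$, we see that $(\delta-1)e$ is the class of the $A_U\{2\}$-valued cocycle
\begin{equation}\label{coc}
\Gamma_0\ni\gamma'\longmapsto\delta\chi(\delta^{-1}\gamma'\delta)-\chi(\gamma')-(\gamma'-1)\bigl(w_1(\delta)e_2\bigr).
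\end{equation}
For $\delta=\vp$, one reads $\delta^{-1}\gamma'\delta$ as $\gamma'$.

If $\delta$ commutes with $\gamma$, the value of \eqref{coc} at $\gamma$ is
\[
w_2(\delta)\cdot\delta w_1(\gamma)-w_2(\gamma)\cdot\gamma w_1(\delta).
\]
We have $w_1(\gamma)=\pi f_1\bk$, $w_2(\gamma)=-\pi\gamma(f_2)\bk$ and $w_i(\vp)=-\ell_i\bk$. Take $\delta=\vp$ and $\delta=\gamma_2^v$, and remove the factor $\pi$ of \eqref{ev}. This gives
\begin{equation}\label{two}
(1-\vp)e=\cl{\vp(f_1)\ell_2+\ell_1f_2}\bk^2,\qquad
(\tau^v-1)e=\pi\cl{f_1\cdot[v]_{\gamma_2}f_2}\bk^2 .
\end{equation}
The $\ua$-component of $\vp(f_1)\ell_2+\ell_1f_2$ lies in $P_\ua$ and has multiplier
\[
\beta_\ua\frac{\kappa_{a_1}(1-\kappa_{a_2})+(1-\kappa_{a_1})}{[s]}=\beta_\ua\frac{1-\kappa_\ua}{[s]}.
\]
By \eqref{key}, this is \eqref{m1}.

Now let $\delta\in\Gamma_U$ lift $\tau^v\sigma_c$. Consider the module $E=\bigoplus_\ua P_\ua\bk^2\oplus P\bk e_2$, with $P$ taken in the variable $u_1$. By Lemma \ref{P} and Proposition \ref{log}, it is stable under $\Gamma_U$, and $(\gamma'-1)E\subset\pi E$ for $\gamma'\in\Gamma_0$. It contains $w_1(\delta)e_2$, and $\chi$ has values in $\pi E$. Hence \eqref{coc} has values in $\pi\bigoplus P_\ua\bk^2$. By \eqref{key}, there are multipliers $\eta_\ua$ with
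\[
(\delta-1)e=\textstyle\sum\omega_\ua(\eta_\ua)\bk^2\in H\{2\}.
\]
The relation $\delta\tau=\tau^c\delta$ in $\Gamma$ gives $(\tau^c-1)(\delta-1)e=\delta(\tau-1)e-(\tau^c-1)e$. The class $\omega_\ua(\eta)$ determines $F_\ua(\eta)$, and hence $\eta$. So \eqref{two} and Theorem \ref{H} yield
\[
(q^{cs}-1)\eta_\ua=\pi\beta_\ua\bigl(c\,q^{vs}\kappa_{\ua,c}-[c]_{q^s}\bigr),
\]
which is \eqref{m2}.

Thus \eqref{m1} and \eqref{m2} form a cocycle with values in $H\{2\}$, and it has the same image as $\reg_q(\xi)$ in $H^1_{\vp,\Gamma}(H'\{2\})$. Lemma \ref{inj} proves (1).

\section{Proof of Main Theorem : Part 2}\label{pf2-sect}
\subsection{The local system attached to $M^+$}
\begin{lem}\label{unip}
The Frobenius matrix of $M^+$ is invertible over $B^+[1/[p]]$. Over $W(\overline k)[[t,\pi]]$, the module $M^+$ is a successive extension of rank one $\vp$-modules on whose generators $\vp$ acts by powers of $[p]$.
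\end{lem}
\begin{proof}
By Theorem \ref{H}, the matrix of $\vp$ from the $\ua'$-part to the $\ua$-part of $H$ has determinant $[p]d_\ua$ with $d_\ua\in B^+$. The crystalline Frobenius of $X$ has determinant $p^{(N-1)^2}$ times a unit, so $d_\ua\in B^\times$. At $t=0$, equation \eqref{eps} gives $\ve_1(\eta)=\eta(0)$ and $\ve_2(\eta)=\eta'(0)\pi/\log q$. Hence $d_\ua|_{t=0}=1$, and $d_\ua$ is a unit of $B^+$.

Over $W[[t,\pi]]$, define a linear form on each $\ua$-part by $\omega_\ua(\eta)\mapsto F_\ua(\eta)|_{\rho=0}$. It is surjective. By Theorem \ref{H} and the definition of $\kappa_\ua$ as a multiplier, these forms transform $\vp$ into $[p]\vp$. On the sum of their kernels, $\vp$ has determinant $\pm\prod d_\ua$, a unit. Finally, a $\vp$-module over $W(\overline k)[[t,\pi]]$ with invertible matrix has a basis of invariants.
\end{proof}

Let $\cS$ be the rigid space $\{0<|t|\leq1,\ |1-t|=1\}$ over $K$, and $\cS_0\subset\cS$ the locus $|t|=1$. Let $\cS_\infty\to\cS_C$ be the perfectoid $\Z_p$-cover obtained by adjoining all $t^{1/p^r}$. As in the theorem, $B^+$ maps equivariantly to $W(\widehat\cO^\flat)$ on $\cS_\infty$. By Lemma \ref{unip}, $M^+\ot W(\widehat\cO^\flat)$ is an \'etale $\vp$-module. So its invariants form a $\Z_p$-local system of the same rank \cite[\S8.5]{KL}. The explicit formulas show that $\Gamma$ acts continuously on $M^+$. Hence the local system descends to a local system $\mathbb L$ on $\cS$. Its stalk at $\alpha$ is the middle term in Theorem \ref{main} (2).

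Let $\mathbb T$ be the extension of $\Z_p$ by $R^1f_*\Z_p(2)$ on $\cS$ defined by the \'etale Chern class of $\xi$. We must show that $\mathbb L\cong\mathbb T$, compatibly with the maps to $\Z_p$.

Over $\cS_0$ this follows from (1). For an affinoid perfectoid lying over $\cS_\infty\times_\cS\cS_0$, the map $(B,([p]))\to(A_{\inf},([p]))$ is a map of prisms over $S^\wedge$. Base change and the \'etale comparison \cite[Theorem 1.8]{BS} identify $(H\{2\}\ot W(\widehat\cO^\flat))^{\vp=1}$ with $R^1f_*\Z_p(2)$. The map from syntomic to \'etale cohomology is obtained by evaluating on these prisms and inverting $[p]$, and it respects $c_1$ and products \cite[\S8.3]{BL}. So it takes $\reg_q(\xi)$ to the class of $\mathbb T|_{\cS_0}$.

\subsection{Continuation into the disk $|t|<1$}
On $\{0<|t|<1\}_C$, both local systems have pro-$p$ monodromy. For $\mathbb L$, Lemma \ref{unip} shows that it becomes unipotent on the $\Z_p$-cover. For $\mathbb T$, note that $X$ extends to a semistable curve over $W[[t]]$ whose fiber at $t=0$ is a union of lines. Its Jacobian is totally degenerate, so the Tate module is geometrically an extension of constant sheaves \cite[Chapter III]{FC}.

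\begin{lem}\label{disk}
Let $\varrho\in|C^\times|$. A connected Galois cover of $\{0<|t|\leq\varrho\}_C$ whose group is a finite $p$-group remains connected over the circle $|t|=\varrho$.
\end{lem}
\begin{proof}
A proper subgroup of a $p$-group lies in a normal subgroup of index $p$. So it suffices to show that a $\mu_p$-torsor which splits on the circle is split.

On an annulus $\varrho'\leq|t|\leq\varrho$, the torsor is given by a unit. Up to a constant, a unit factors uniquely as $t^mg_+(t)g_-(t^{-1})$, where $g_\pm$ are units on the corresponding disks with $g_\pm(0)=1$. If we start from a much smaller inner radius, then $g_-$ is close to $1$ on the given annulus, and is a $p$-th power there. So the torsor is given by $t^mg_+$. If this is a $p$-th power on the circle, uniqueness of the factorization on the circle shows that $p\mid m$ and that $g_+$ is a $p$-th power on the disk. Thus the torsor splits on every annulus.
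\end{proof}

Fix $j\geq1$. The isomorphism over $\cS_0$ is a section of the finite \'etale cover $\mathscr Hom(\mathbb L,\mathbb T)/p^j$. Sections of finite \'etale covers overconverge \cite[\S2.6]{KL}. So it extends to the part $|t|\geq\varrho$ of $\cS_C$, for some $\varrho<1$. By Lemma \ref{disk}, it extends to all of $\cS_C$.

Since $\cS_C$ is connected, this extension is unique, is an isomorphism, and respects the maps to $\Z/p^j$. By uniqueness it is $G_K$-equivariant and compatible as $j$ varies. Taking the stalk at $\alpha$ proves (2).

\subsection{The specialization $q=1$}
Let $\sigma$ be the Frobenius lift on $\cO(U)^\dag$ with $\sigma(u_1)=z_\alpha u_1^p$ and $\sigma(u_2)=u_2^p$. It preserves the fiber $t=\alpha$. Put $\log^{(\sigma)}h=p^{-1}\log(h^p/\sigma h)$. By the formula for the cup product (\cite{Be}; see \cite[proof of Proposition 6.4]{AM}), the regulator restricts on $U_\alpha$, up to sign, to
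\[
\log^{(\sigma)}(h_2)\,\dlog h_1-p^{-1}\log^{(\sigma)}(h_1)\,\dlog\sigma h_2 .
\]
With $f_i$ taken at $q=1$, this form is
\[
\bigl(f_1\log^{(\sigma)}h_2+\sigma(f_2)\log^{(\sigma)}h_1\bigr)\dlog u_1 .
\]
The function $\log^{(\sigma)}h_i$ is the unique primitive of $(f_i-\sigma f_i)\dlog u_i$ in the minus part. As in Lemma \ref{poch}, it lies in $\bigoplus_a\cA_a^0$. Its multipliers are $\beta_{1,a}(1-z_\alpha^{s/p}\kappa_a)/s$ for $i=1$, and $\beta_{2,a}(1-\kappa_a)/s$ for $i=2$. So the $\ua$-component of the form has multiplier $\beta_\ua(1-z_\alpha^{s/p}\kappa_\ua)/s$.

Apply \eqref{red} and put $t=\alpha$. This gives the formula of (3) in $H^1_\dR(U_\alpha/W)_K$. By the argument for \eqref{loc}, the space $H^1_\dR(X_\alpha/K)$ injects into it. This completes the proof of Theorem \ref{main}.

\end{document}
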